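# The Arctic Curve of the $q,t$-Aztec Diamond and a Hidden Phase Transition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study random domino tilings of the Aztec diamond weighted by the area and dinv statistics of $q,t$-Catalan combinatorics, with $q=e^{\alpha/n}$ and $t=e^{\beta/n}$. Since dinv is a long-range interaction, this is not a dimer model. We show that it has two phases, separated by an explicit surface in the parameter space. In the first phase we prove a limit shape theorem, in which the arctic curve is a wave front in a medium governed by a nonlinear wave equation. In the second phase, disorder invades one of the polar regions. The free energy, which comes from the nabla operator, is analytic across the transition. For the pure dinv weight the transition occurs at $t=e^{8/n}$.

## 1. Introduction

The statistics area and dinv provide the standard combinatorial models for the nabla operator $\nabla$ of Bergeron and Garsia [BG], from the $q,t$-Catalan numbers to the nested paths of the Loehr–Warrington formula [LW, BHMPS]. Cavey and Lee [CL] carried these statistics over to domino tilings. Let $\mathrm{AD}_n$ be the Aztec diamond, made of the unit lattice squares inside $|x|+|y|\le n+1$. With the statistics recalled in Section 2.2, they proved that

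$$
\sum_{T}z^{\mathsf{diags}(T)}q^{\mathsf{area}(T)}t^{\mathsf{dinv}(T)}
=\pm\sum_d\langle\nabla s_{(n^n)},h_de_{n^2-d}\rangle z^d
=(qt)^{n^2(n-1)/2}\prod_{\substack{i,j\ge0\\ i+j<n}}(z+q^it^j),\tag{1.1}
$$

where $T$ runs over the tilings of $\mathrm{AD}_n$. The best known theorem about the Aztec diamond says that a uniformly random tiling is frozen outside the inscribed circle [JPS]. In this paper we ask what becomes of that theorem under the weight (1.1).

Both area and dinv vary on the scale $n^3$, while the entropy has order $n^2$. We therefore fix $z>0$ and $\alpha,\beta\in\mathbb R$, and set
$$q=e^{\alpha/n},\qquad t=e^{\beta/n}.$$
Let $\mu_n$ be the probability measure on tilings proportional to the weight in (1.1).

The unit segment that cuts a domino $d$ in half has two endpoints. Let $c^-(d)$ be the one whose coordinate sum has the parity of $n-1$, and let $c^+(d)$ be the other. The *type* $i\in\{N,S,E,W\}$ of $d$ is the compass direction of the unit vector $\mathbf e_i=c^+(d)-c^-(d)$. Types $N,S$ are horizontal dominoes and types $E,W$ are vertical ones.

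Put $F(w)=\log(1+e^w)$, $w_*=\alpha-\log z$, $\alpha_+=\alpha$ and $\alpha_-=\alpha-\beta$. The model is governed by the system

$$
w_\tau+u_y=0,\qquad u_\tau+F(w)_y=0,\qquad w(y,0)=w_*,\qquad u(y,0)=u^\circ(y),\tag{1.2}
$$

where $u^\circ(y)=\alpha_\pm y$ for $\pm y\ge0$. Define

$$
w_\pm(\tau)=w_*-\alpha_\pm\tau,\qquad p_\pm=F'(w_\pm),\qquad y_\pm(\tau)=\pm\int_0^\tau\sqrt{p_\pm}.
$$

Let $\pi=p_+$ if $\beta\ge0$ and $\pi=p_-$ if $\beta<0$, and set

$$
\kappa(\tau)=\frac{|\beta|}{4}\int_0^\tau(1-\pi)\Big(\frac{\pi}{\pi(0)}\Big)^{1/4},\qquad
\kappa=\kappa(1)=\frac{|\beta|}{\bar\alpha}\left[1-\Big(\frac{1+ze^{-\alpha}}{1+ze^{\bar\alpha-\alpha}}\Big)^{1/4}\right].\tag{1.3}
$$

Here $\bar\alpha=\max(\alpha_+,\alpha_-)$, and the last expression is read as a limit when $\bar\alpha=0$. Table 1 lists some special cases.

| Parameters | Weight | Value of $\kappa$ |
|---|---|---|
| $\alpha=\beta=0$ | biased uniform measure [JPS, CEP] | $0$ |
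| $\beta=0$ | area only, a Schur process [B+] | $0$ |
| $\alpha\ge\max(\beta,0)$ | $q\ge\max(t,1)$ | less than $1$ |
| $\alpha=0,\ \beta<0$ | dinv only | less than $1$ |
| $\alpha=0,\ \beta>0$ | dinv only | $\beta z/(4+4z)$ |

*Table 1. Special cases of the measure $\mu_n$.*

When $\kappa<1$, the system (1.2) has a Lipschitz solution up to time $1$ (Proposition 3.1). Put $p=F'(w)$, $p_E=p_W=p$ and $p_N=p_S=1-p$. Let $G(x,y,\tau)$ be the fundamental solution of the linear wave equation

$$
G_{\tau\tau}=((1-p)G)_{xx}+(pG)_{yy},\qquad G|_{\tau=0}=0,\quad G_\tau|_{\tau=0}=\delta_0.\tag{1.4}
$$

For each $\zeta_0$ with $|\zeta_0|\le F'(w_*)^{-1/2}$, consider the curve that starts at the origin and solves

$$
\dot y=p\,\zeta,\qquad \dot x=\sqrt{(1-p)(1-p\zeta^2)},\qquad \zeta=\frac{\zeta_0-\tanh(u/2)}{1-\zeta_0\tanh(u/2)}.\tag{1.5}
$$

Let $\Gamma$ be the set of endpoints $(\pm x(1),y(1))$, and let $\Diamond=\{|x|+|y|\le1\}$.

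**Theorem 1.1.** *Suppose that $\kappa<1$.*

*(a) For each type $i$ and each continuous function $\varphi$, we have in $\mu_n$-probability*

$$
\frac2{n^2}\sum_{d\text{ of type }i}\varphi\Big(\frac{c^-(d)}n\Big)\longrightarrow\int_\Diamond\varphi\,\rho_i,\qquad
\rho_i(P)=2\int_0^1(p_iG)\big(P-(1-\tau)\mathbf e_i,\ \tau\big)\,d\tau .
$$

*(b) The set $\Gamma$ is a simple closed curve that touches all four sides of $\Diamond$. Its top and bottom points are $(0,y_\pm(1))$. Outside $\Gamma$, one of the four densities $\rho_i$ equals $1$. Inside $\Gamma$, all four are real analytic and almost everywhere positive.*

The height $y_+(1)$ of the arctic curve does not depend on $t$. Our second result shows that this rigidity breaks down exactly when $\kappa$ passes $1$.

**Theorem 1.2.** *Suppose that $\kappa>1$. There is $c>0$ such that the following holds with $\mu_n$-probability tending to $1$. If $\beta>0$, at least $cn^2$ dominoes above the line $y=ny_+(1)$ are not of type $N$. If $\beta<0$, at least $cn^2$ dominoes below the line $y=ny_-(1)$ are not of type $S$.*

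For $\kappa<1$, both counts are $o(n^2)$ by Theorem 1.1. So $\kappa=1$ is a phase boundary, although (1.1) shows that the free energy is analytic in all parameters.

The formula (1.1) is symmetric in $q$ and $t$, but the phase diagram is not. At $z=1$, the weight $e^{\gamma\,\mathsf{dinv}/n}$ has a transition at $\gamma=8$, while the weight $e^{\gamma\,\mathsf{area}/n}$ has none. An area–dinv bijection on Dyck paths was recently given in [BHLY]. On tilings, every such bijection has to act on the macroscopic scale.

**Corollary 1.3.** *Let $z=1$, $\alpha=0$ and $0<\beta<8$. There is $c>0$ such that, for any bijections $\Phi_n$ of the tilings of $\mathrm{AD}_n$ that exchange area and dinv, the tilings $T$ and $\Phi_n(T)$ differ in at least $cn^2$ dominoes with $\mu_n$-probability tending to $1$.*

Indeed, the arctic curve of $T$ has height $1/\sqrt2$. The tiling $\Phi_n(T)$ has the law with parameters $(\beta,0)$, so its arctic curve has the larger height $\int_0^1F'(\beta\tau)^{1/2}d\tau$.

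To our knowledge, no limit shape was known for $t\ne1$. Kasteleyn's method and the variational principle of [CKP] concern local weights and do not apply to dinv. The coupled tilings of [CGK, KN] have a different interaction, which is local. Cavey [C] studied another scaling limit of area and dinv, for paths of fixed height.

Our proofs draw on several earlier ideas. The exact input is the shuffling identity of [CL]. The recursion that we derive from it is a random version of the $Q$-system, whose link with dominoes appears in [DK]. We control it by the relative energy method of Dafermos and DiPerna, in the measure-valued form of [BDS]. We also use Propp's weighted shuffle [P], together with the principle that densities obey its linearization, as in [DS]. Curved metrics for slowly varying weights appear in the physics literature [St]. The proof of Theorem 1.2 is in the spirit of Sideris's blow-up argument [Si].

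Section 2 collects the combinatorial background, and Section 3 solves (1.2). Section 4 finds the conservation laws of the shuffle and proves Theorem 1.2. The two parts of Theorem 1.1 are proved in Sections 5 and 6. We do not determine the limit shape for $\kappa\ge1$, and Section 7 states this as an open problem.

## 2. Preliminaries

### 2.1. Alternating sign matrices and height functions

Let $C_k$ be the set of lattice points with $|x|+|y|\le k$ and $x+y\equiv k \pmod 2$. The *block* at a lattice point is the $2\times2$ square centered there. For a tiling $T$ of $\mathrm{AD}_k$ we define types with $k$ in place of $n$, so that $c^-(d)\in C_{k-1}$ and $c^+(d)\in C_k$. The two alternating sign matrices of $T$ [EKLP] are

$$
M^-(c)=\#\{d:c^-(d)=c\}-1\ \text{ on }C_{k-1},\qquad M^+(c)=1-\#\{d:c^+(d)=c\}\ \text{ on }C_k.
$$

We extend them by zero to $\mathbb Z^2$.

Let $T^\circ$ be the all-horizontal tiling. Both of its matrices equal $1$ on the row $y=0$ and vanish on the other rows. The *height function* of $T$ relative to $T^\circ$ is the finitely supported function $h$ on $\mathbb Z^2$ such that

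$$
\mathbf 1_{d\in T}-\mathbf 1_{d\in T^\circ}=\pm\big(h(c^-(d))-h(c^+(d))\big)\tag{2.1}
$$

for every domino position $d$. The sign is $+$ for vertical $d$ and $-$ for horizontal $d$.

We read $\mathbb Z^2$ row by row from the top, and each row from right to left. For a finitely supported function $f$, let $f^*(c)$ be the sum of $f$ over the points read strictly before $c$.

### 2.2. The statistics

Following [CL], extend $\mathrm{AD}_n$ on its southwest side by forced dominoes of type $W$. There are $|y|$ of them centered at height $y$, for $-n<y<0$. The *level* of a domino is the height of its bottom edge above the line $y=-n$. Including the forced dominoes, the statistics are as follows.

- $\mathsf{diags}$ is the number of dominoes of type $S$.
- $\mathsf{area}$ is the sum of the levels of the dominoes of types $W$ and $S$.
- $\mathsf{dinv}$ is $\binom n2$ plus the number of pairs $(d,d')$, with $d$ of type $W$ and $d'$ of type $W$ or $S$, such that $d'$ is at the same level as $d$ and to its right, or one level higher and to its left. Positions are compared using the lower left unit squares.

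For a tiling $T$ of $\mathrm{AD}_n$, put $\ell=(M^-)^*$. Let $L(y)$ be the sum of $M^-$ over row $y$ and all higher rows, and put $\hat L(y)=L(y)-n\mathbf 1_{y\le0}$. Let $V(y)$ be the number of unforced dominoes of type $W$ centered at height $y$. By color balance, $V(y)$ is also the number of type $E$ at that height.

**Lemma 2.1.** *For $|y|<n$, the number of dominoes of type $W$ or $S$ with $c^-$ in row $y$, forced ones included, is $L(y)$. Moreover,*

$$
\begin{aligned}
\mathsf{diags}(T)-\mathsf{diags}(T^\circ)&=-\sum_yV(y),\qquad\quad \mathsf{area}(T)-\mathsf{area}(T^\circ)=\sum_yy\,\hat L(y),\\
\mathsf{dinv}(T)-\mathsf{dinv}(T^\circ)&=\sum_{d\text{ unforced of type }W}\ell(c^-(d))+\sum_{y<0}|y|\,\hat L(y)+O(n^2).
\end{aligned}
$$

*Proof.* Sum $M^-$ along a diagonal of slope $1$, from its northeast end down to $c$ inclusive. Counting the unit squares on that diagonal shows that the sum is $1$ if $c=c^-(d)$ for a domino of type $W$ or $S$, and is $0$ otherwise.

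Now add these sums over all diagonals. The diagonals that have already ended account for the forced dominoes, and we obtain the first claim. In the same way, the number of dinv pairs with first member $d$ is $\ell(c^-(d))+O(1)$ if $d$ is unforced. It is $L(y)-1$ if $d$ is forced and centered at height $y$. The formulas follow, since every tiling has the same total number of dominoes of types $W$ and $S$. $\square$

### 2.3. Domino shuffling

We define a Markov chain $T_0,\dots,T_n$, where $T_k$ is a tiling of $\mathrm{AD}_k$. Put

$$
M_k=M^+(T_k),\qquad \ell_k=M_k^*,\qquad \omega_k(j)=q^{\,n-1-k}t^j/z .
$$

The diagonal sums used above show that $0\le\ell_k\le k+1$. One step of the chain has three parts.

1. Delete the pair of dominoes in each block with $M_k(c)=-1$. Call the result $\mathcal D_k$.
2. Slide each remaining domino of type $i$ by $\mathbf e_i$.
3. Fill each block with $M_k(c)=1$ independently, with odds $\omega_k(\ell_k(c))$ in favor of a vertical pair.

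Then $M^-(T_{k+1})=M_k$. The following restates, in probabilistic terms, the weight identities that prove (1.1) in [CL, Section 4.4].

**Proposition 2.2** (Cavey–Lee). *The tiling $T_k$ has law proportional to $(zq^{k-n})^{\mathsf{diags}}q^{\mathsf{area}}t^{\mathsf{dinv}}$. In particular, $T_n$ has law $\mu_n$. Given $\mathcal D_k$, the deleted pairs are independent, and the pair at $c$ is vertical with odds $\omega_k(\ell_k(c)-1)$.*

## 3. The Nonlinear Wave Equation

**Proposition 3.1.** *Suppose that $\kappa<1$. For some $\tau_1>1$, the system (1.2) has a Lipschitz solution on $\mathbb R\times[0,\tau_1]$. It equals $(u,w)=(\alpha_\pm y,w_\pm(\tau))$ above and below the region*
$$\mathcal K=\{(y,\tau):y_-(\tau)\le y\le y_+(\tau)\}.$$
*Its restriction to $\mathcal K$ extends analytically to a neighborhood of $\mathcal K$.*

*Proof.* The substitution $(y,u)\mapsto(-y,-u)$ exchanges $\alpha_+$ with $\alpha_-$ and preserves $\kappa$. So we may assume that $\beta\ge0$. Fix $\tau_1>1$ with $\kappa(\tau_1)<1$, and put

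$$
\xi=2\operatorname{arsinh}(e^{w/2}),\qquad s=\tanh(\xi/2)=\sqrt{F'(w)},\qquad m(\xi)=\frac1{4\sinh\xi}.
$$

Write $\xi_*,s_*$ for the values at $w_*$. The system says that $u\pm\xi$ is constant along the curves $\dot y=\pm s$. We use the hodograph method, with new variables $a,b\ge0$ and

$$
u=\tfrac12(\alpha_+b-\alpha_-a),\qquad \xi=\xi_*-\tfrac12(\alpha_-a+\alpha_+b).
$$

Let $\mathcal Q$ be the set of $(a,b)$ with $b\le2y_+(\tau_1)$ such that $\xi>0$ on $[0,a]\times[0,b]$. By Picard iteration, the linear problem

$$
A_b=-B_a=mD,\qquad D=\alpha_-B-\alpha_+A,\qquad A(a,0)=B(0,b)=1\tag{3.1}
$$

has a solution that is analytic near $\mathcal Q$. Since $s'/s=4m$, the forms

$$
dy=\tfrac12(B\,db-A\,da),\qquad d\tau=\tfrac1{2s}(A\,da+B\,db)
$$

are closed. They define functions $y,\tau$ that vanish at the origin. Wherever $AB\ne0$, the pair $(u,w)$ solves the system in the variables $(y,\tau)$.

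On the axis $a=0$ we find $(y,u,w)=(y_+(\tau),\alpha_+y,w_+(\tau))$, and the analogous statement holds on $b=0$. On $a=0$ we also have $D_b=-\alpha_+mD$, so $D=-\beta\sqrt{s/s_*}$ there. Using $2sm=(1-s^2)/4$, we get

$$
A(0,b)=1-\kappa(\tau)>0.\tag{3.2}
$$

We claim that $A>0$ and $B\ge1$ on $\mathcal Q$. If $\beta=0$, then $A=B=1$, so assume that $\beta>0$.

*Case 1: $\alpha_-\ge0$.* The functions $\tilde A=\alpha_+A-\alpha_-$ and $\tilde B=B-1$ have nonnegative boundary data. They satisfy
$$\tilde A_b=\alpha_+m(\alpha_-\tilde B-\tilde A),\qquad \tilde B_a=m(\tilde A-\alpha_-\tilde B).$$
The off-diagonal coefficients are nonnegative, so $\tilde A,\tilde B\ge0$. Then $A_b\ge-\alpha_+mA$, which gives $A>0$.

*Case 2: $\alpha_-<0$.* From (3.1),

$$
\Big(\frac{A_a}{\sqrt s}\Big)_b=-\alpha_-\Big(m^2+\frac{m'}2\Big)\frac D{\sqrt s},\qquad m^2+\frac{m'}2=\frac{1-2\cosh\xi}{16\sinh^2\xi}<0.
$$

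Suppose that $D\le0$ on a rectangle $[0,a]\times[0,b]$ in $\mathcal Q$. On that rectangle, (3.1) gives $A\le1\le B$. The last display gives $A_a\ge0$, so $A>0$ by (3.2). Hence $D\le\alpha_-+\max(0,-\alpha_+)<0$ on the rectangle. Since $D(0,0)=-\beta<0$, continuity shows that $D<0$ on all of $\mathcal Q$. The claim follows.

Thus $\tau$ increases in both variables, and $\tau\ge a/2$. For fixed $a$ we have $|dw/d\tau|=|\alpha_+|/B\le|\alpha_+|$. So $w$ is bounded on $\mathcal Q\cap\{\tau\le\tau_1\}$, and this set is compact.

Each level set of $\tau$ is an arc from one axis to the other, along which $y$ increases strictly from $y_-(\tau)$ to $y_+(\tau)$. Therefore $(a,b)\mapsto(y,\tau)$ is an analytic diffeomorphism from a neighborhood of this compact set onto a neighborhood of $\mathcal K$. The solution so obtained matches the two outer solutions continuously. $\square$

**Example 3.2.** For the pure dinv weight $\alpha=0$, the solution is elementary. For each $\sigma$, it takes the constant value $(u,w)=(-\beta y_-(\sigma),\,w_*+\beta\sigma)$ on the line
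$$y=y_-(\sigma)+(\tau-\sigma)\sqrt{p_-(\sigma)},\qquad \tau\ge\sigma.$$
When $z=1$ and $\beta>0$, these lines first meet at time $8/\beta$.

## 4. Conservation Laws and the Phase Transition

We first derive exact identities for one step of the shuffle (Section 4.1). They give a law of large numbers when $\kappa<1$ (Section 4.2) and the proof of Theorem 1.2 (Section 4.3).

### 4.1. Exact identities

Let $\mathsf Xf(x,y)=f(x+1,y)$ and $\mathsf Yf(x,y)=f(x,y+1)$. The *window* at $(x,y)$ consists of the points of row $y+1$ with abscissa at most $x$, and the points of row $y$ with abscissa greater than $x$. The sum of $f$ over this window is $(1-\mathsf Y)f^*$.

Let $V_k(x,y)$ be half the number of vertical dominoes of $T_k$ with $c^+$ in the window. Let $V'_k(x,y)$ be half the number of vertical dominoes of $T_{k+1}$ with $c^-$ in the window. Define

$$
u_k=\tfrac\beta nV_k+u^\circ(\tfrac yn),\qquad u_k'=\tfrac\beta nV_k'+u^\circ(\tfrac yn),\qquad w_k=\log\omega_k(\ell_k)=w_+(\tfrac{k+1}n)+\tfrac\beta n\ell_k .
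$$

For $|y|\le2n$ these functions are bounded, and they change by $O(1/n)$ under $\mathsf X$.

**Lemma 4.1.** *There are functions $\sigma,\sigma'$, bounded by $1$ and vanishing for $|x|>n$, such that*

$$
\begin{aligned}
u_{k+1}&=u'_k+\tfrac\beta n(1-\mathsf X)\sigma,\\
u_{k+1}+w_{k+1}&=\mathsf Y^{-1}u_k'+w_k+\tfrac\beta n(1-\mathsf X)\sigma'+O(\tfrac1n\mathbf 1_{y=0}).
\end{aligned}\tag{4.1}
$$

*There is also a deterministic function $F_k=F+O(1/n)$ such that*

$$
\mathbb E[u_k'-u_k\mid\mathcal D_k]=(1-\mathsf Y)F_k(w_k),\tag{4.2}
$$

$$
\mathbb E\big[e^{u_k'}(1+e^{\mathsf Yw_k})\big]=\mathbb E\big[e^{u_k}(1+e^{w_k})\big].\tag{4.3}
$$

*Proof.* Write $\Delta_x=\mathsf X+\mathsf X^{-1}-2$, and define $\Delta_y$ similarly. Let $h_k$ be the height function of $T_k$, restricted to the points of parity $k-1$ and extended by zero. A superscript $\circ$ will denote the value for all-horizontal tilings.

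By (2.1), $M_k-M_k^\circ=(\Delta_y-\Delta_x)h_k$. The same identity holds with $h_k$ replaced by the corresponding restriction of the height function of $T_{k+1}$. The operator $\Delta_y-\Delta_x$ is injective on finitely supported functions. So the height function of $T_{k+1}$ is $h_{k+1}+h_k$.

Put $H_k=h_k^*$. Then (2.1) gives

$$
\begin{aligned}
\ell_k&=\ell_k^\circ+(\Delta_y-\Delta_x)H_k,\\
V_k'&=(1-\mathsf Y)\big(H_{k+1}-H_k-\tfrac12\Delta_xH_k\big),\\
V_{k+1}&=(1-\mathsf Y)\big(H_{k+1}-H_k+\tfrac12\Delta_xH_{k+1}\big).
\end{aligned}
$$

Since $\Delta_xH_k=(1-\mathsf X)h_k$, we obtain

$$
V_{k+1}-V_k'=(1-\mathsf X)\sigma,\qquad \ell_{k+1}+V_{k+1}-\ell_k-\mathsf Y^{-1}V'_k=\ell^\circ_{k+1}-\ell_k^\circ+(1-\mathsf X)\sigma',
$$

where $\sigma=\frac12(1-\mathsf Y)(h_k+h_{k+1})$ and $\sigma'=\frac12(1+\mathsf Y)(\mathsf Y^{-1}h_k-h_{k+1})$. Both are bounded by $1$, again by (2.1). Finally, $\ell^\circ_{k+1}-\ell^\circ_k=\mathbf 1_{y<0}+O(\mathbf 1_{y=0})$. This proves (4.1).

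Now condition on $\mathcal D_k$. The sliding dominoes contribute equally to $V_k$ and $V_k'$. As we read through a window, the partial sum of $M_k$ moves from $\ell_k(x,y+1)$ to $\ell_k(x,y)$ by steps $0,\pm1$. A step from $j$ to $j+1$ creates a pair, and a step from $j+1$ to $j$ deletes a pair. By Proposition 2.2, in both cases the pair is vertical with the same odds $\omega_k(j)$.

The conditional means therefore telescope. This gives (4.2), where $F_k$ is a Riemann sum for $\int F'$.

For (4.3), note that a pair with odds $\omega_k(j)$ multiplies the conditional mean of $t^{V_k'}$ or $t^{V_k}$ by
$$\frac{1+t\omega_k(j)}{1+\omega_k(j)}=\frac{1+\omega_k(j+1)}{1+\omega_k(j)}.$$
These factors telescope too, and

$$
\frac{\mathbb E[t^{V_k'}\mid\mathcal D_k]}{\mathbb E[t^{V_k}\mid\mathcal D_k]}=\frac{1+\omega_k(\ell_k(x,y))}{1+\omega_k(\ell_k(x,y+1))}.
$$

Clearing denominators and taking expectations proves (4.3). $\square$

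### 4.2. A law of large numbers

When $\kappa<1$ and $\beta\ne0$, we use the solution of Proposition 3.1 to define

$$
\bar v=(u-u^\circ)/\beta,\qquad \bar\ell=(w-w_+)/\beta,\qquad \hat\ell=\bar\ell-\tau\mathbf 1_{y<0}.
$$

**Proposition 4.2.** *Suppose that $\kappa<1$ and $\beta\ne0$. Then*

$$
\frac1{n^2}\sum_{|x|,|y|\le2n}\mathbb E\Big[\big|\tfrac1n\ell_{n-1}(x,y)-\bar\ell(\tfrac yn,1)\big|+\big|\tfrac1nV'_{n-1}(x,y)-\bar v(\tfrac yn,1)\big|\Big]\longrightarrow0 .
$$

*Proof.* Let $\langle\cdot\rangle$ denote expectation followed by averaging over $|x|\le2n$. Put $\eta(u,w)=e^u+e^{u+w}$, which is uniformly convex on bounded sets.

Apply a smooth function to either line of (4.1), expand by Taylor's theorem, and sum by parts in $x$. The terms with $\sigma$ and $\sigma'$ then contribute only $O(n^{-2})$ to the average. Combining this with (4.2) and (4.3), we get

$$
\begin{aligned}
\langle w_{k+1}-w_k\rangle&=(1-\mathsf Y)\langle\mathsf Y^{-1}u_k'\rangle+\varepsilon,\\
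\langle u_{k+1}-u_k\rangle&=(1-\mathsf Y)\langle F_k(w_k)\rangle+\varepsilon,\\
\langle\eta(u_{k+1},w_{k+1})-\eta(u_k,w_k)\rangle&=(1-\mathsf Y)\langle e^{\mathsf Y^{-1}u_k'+w_k}\rangle+\varepsilon,
\end{aligned}\tag{4.4}
$$

where each $\varepsilon$ is $O(n^{-2}+n^{-1}\mathbf 1_{y=0})$. By (4.1), the last flux equals $\langle e^{u_{k+1}+w_{k+1}}\rangle+O(1/n)$.

Place the $x$-averaged law of $(u_k,w_k)$ at the point $(y/n,k/n)$. Along a subsequence, these laws converge weakly to a Young measure, that is, a family of probability measures indexed by $(y,\tau)$. We write $\mathbf U=(\mathbf u,\mathbf w)$ for its variable and keep the notation $\langle\cdot\rangle$ for its averages. With $\mathbf f(u,w)=(F(w),u)$, the equations (4.4) become

$$
\langle\mathbf U\rangle_\tau+\langle\mathbf f(\mathbf U)\rangle_y=0,\qquad \langle\eta(\mathbf U)\rangle_\tau+\langle e^{\mathbf u+\mathbf w}\rangle_y=0,\tag{4.5}
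$$

with the initial data of (1.2). By (4.4), the averages of $u_k$, $w_k$ and $\eta(u_k,w_k)$ converge weakly in $y$, uniformly in time.

The Lipschitz solution $U=(u,w)$ also satisfies $\eta(U)_\tau+(e^{u+w})_y=0$, and $\mathbf U=U$ for $|y|>\tau$. Define

$$
\mathcal R(\tau)=\int\big\langle\eta(\mathbf U)-\eta(U)-\nabla\eta(U)\cdot(\mathbf U-U)\big\rangle\,dy .
$$

Testing (4.5) against $\nabla\eta(U)$, and using the symmetry of $\nabla^2\eta\,\nabla\mathbf f$, gives

$$
\mathcal R'=-\int U_y\cdot\nabla^2\eta(U)\,\big\langle\mathbf f(\mathbf U)-\mathbf f(U)-\nabla\mathbf f(U)(\mathbf U-U)\big\rangle\,dy\le C\mathcal R .
$$

Since $\mathcal R(0)=0$, we have $\mathcal R\equiv0$. The discrete version of $\mathcal R$ is an affine function of the three averages above, so it tends to $0$ uniformly in $k$. By convexity, it controls the mean square distance from $(u_k,w_k)$ to $U$. Taking $k=n-1$ and $k=n$ proves the proposition. $\square$

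For $x\ge n$ a window contains the points of $C_{n-1}$ in a single full row. So the proposition also gives the $L^1$ convergence of $V(y)/n$ to $\bar v$ and of $L(y)/n$ to $\bar\ell$.

### 4.3. Proof of Theorem 1.2

Suppose that $\beta>0$ and that the conclusion fails. We show that $\kappa\le1$.

We work at $x=2n$, where windows are rows and $\sigma,\sigma'$ vanish. The error made by dropping the conditional expectation in (4.2) is a difference of two centered terms, one from the created pairs and one from the deleted pairs. The first terms are martingale differences in $k$. The second are reverse martingale differences, because $T_{k+1},\dots,T_n$ depend on $T_k$ only through $\mathcal D_k$.

Summed over $k$ and $y$ against a bounded test function, each gives a count of dominoes with variance $O(n^3)$. This is negligible on the scale $n^2$.

By a diagonal argument, we can therefore choose realizations of the chain, for a sequence $n\to\infty$, with two properties. These errors are negligible for all smooth test functions, and $T_n$ has only $o(n^2)$ dominoes not of type $N$ above the line $y=ny_+(1)$. A Young measure of these realizations satisfies the first equation in (4.5). Put

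$$
Q(y,\tau)=\int_y^\infty(y'-y)\big(\langle\mathbf w\rangle-w_+\big)\,dy',\qquad J=-Q_y,\qquad I=Q_\tau=\int_y^\infty\big(\langle\mathbf u\rangle-\alpha y'\big)\,dy'.
$$

Both integrands are nonnegative, since $\ell_k,V_k\ge0$ and $u^\circ(y)\ge\alpha y$. By Lemma 2.1, $I=J=0$ at the point $(y_+(1),1)$.

The function $Q$ has bounded second derivatives, with $Q_{yy}=\langle\mathbf w\rangle-w_+$ and $Q_{\tau\tau}=\langle F(\mathbf w)\rangle-F(w_+)$. For $0<r<1$, convexity of $F$ gives

$$
Q_{\tau\tau}-r^2Q_{yy}\ge-\mathsf K,\qquad \mathsf K=r^2\log\frac{r^2}{p_+}+(1-r^2)\log\frac{1-r^2}{1-p_+}.
$$

Along a smooth curve $y=Y(\tau)$ with speed $Y'=r(\tau)$, it follows that

$$
(I+rJ)'\ge r'J-\mathsf K\tag{4.6}
$$

in integrated form. This holds first for almost every translate of the curve, and then for the curve itself by continuity.

Take first $Y=y_+$, for which $\mathsf K=0$. Grönwall's inequality, run backward from $\tau=1$, gives $J=0$ on this curve. So $Q$ vanishes for $y\ge y_+(\tau)$.

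Next put $g=p_+^{1/4}(1-p_+)$ and $\Theta=\int_0^1g$. For small $\epsilon>0$, take

$$
Y(\tau)=y_+(\tau)-\epsilon\int_\tau^1g,\qquad r=\sqrt{p_+}+\epsilon g,\qquad \mathsf K=2\epsilon^2p_+^{1/4}g+O(\epsilon^3).
$$

Grönwall's inequality now gives $J=O(\epsilon^2)$ along $Y$. Hence $\hat Q(\tau)=Q(Y(\tau),\tau)$ satisfies $0\le \hat Q\le\epsilon\Theta J=O(\epsilon^3)$. Since $\hat Q'=I-rJ$, we can rewrite (4.6) as

$$
r^{-1/2}\hat Q''+2\,(r^{1/2}J)'\ge-r^{-1/2}\,\mathsf K .
$$

Integrate over $[0,1]$, integrating the first term by parts twice. At $\tau=1$ we have $\hat Q=\hat Q'=J=0$. At $\tau=0$ we have $\hat Q=J=0$ and $\hat Q'=\beta\epsilon^2\Theta^2/2$. We obtain

$$
\tfrac12\,p_+(0)^{-1/4}\beta\epsilon^2\Theta^2\le2\epsilon^2\Theta+O(\epsilon^3).
$$

Letting $\epsilon\to0$ gives $\kappa\le1$.

For $\beta<0$, apply the substitution $(y,u)\mapsto(-y,-u)$. The two integrands are again nonnegative, now because $\ell_k\le k+1$ and $V_k\ge0$. For $y\le0$, Lemma 2.1 shows that $n-L(y)$ counts the dominoes of types $N$ and $E$ with $c^-$ in row $y-1$. So the same argument applies. $\square$

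## 5. Proof of the Limit Shape Theorem

From now on $\kappa<1$. We compare $\mu_n$ with a dimer measure $\nu_n$ (Section 5.2), and then prove a strong concentration estimate for $\nu_n$ (Section 5.3). Both steps rest on an approximate form of the weighted shuffle (Section 5.1).

### 5.1. Approximate shuffling

Let $\Pi=\{(x,y,\tau):|x|+|y|\le\tau\le1\}$, and let $\partial_i=\partial_\tau+\mathbf e_i\cdot(\partial_x,\partial_y)$. For a family $\theta=(\theta_i)$ of four functions on $\Pi$, define

$$
Z_k(\theta)=\sum_{T\text{ tiling }\mathrm{AD}_k}\exp\sum_{d\in T}\theta_{i(d)}\Big(\frac{c^-(d)}n,\frac kn\Big),
$$

where $i(d)$ is the type of $d$.

**Lemma 5.1.** *Suppose that the $\theta_i$ are Lipschitz and that $e^{\theta_N+\theta_S}+e^{\theta_E+\theta_W}=1$. Then for every $\gamma\in L^1(\Pi)$,*

$$
\limsup_{n\to\infty}\Big|\frac{\log Z_n(\theta)}{n^2}-\frac12\int_\Pi\gamma\Big|\le\frac12\sum_i\int_\Pi|\partial_i\theta_i-\gamma| .
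$$

*Proof.* Assume first that $\theta$ and $\gamma$ are smooth. The two fillings of any block have total weight $1$. Shuffling therefore gives

$$
Z_{k+1}(\theta)=\sum_{T\text{ tiling }\mathrm{AD}_k}\exp\sum_{d\in T}\theta_{i(d)}\Big(\frac{c^+(d)}n,\frac{k+1}n\Big).
$$

Each exponent differs from the corresponding one in $Z_k(\theta)$ by $\frac1n\sum_d\partial_{i(d)}\theta_{i(d)}+O(1)$. For every tiling, $\sum_d\gamma$ equals half the sum of $\gamma$ over the unit squares, up to $O(n)$. The error made by replacing $\partial_i\theta_i$ with $\gamma$ is at most $\frac1n\sum_i\sum_{c\in C_{k-1}}|\partial_i\theta_i-\gamma|$. Summing over $k$ proves the bound.

In general, approximate $\gamma$ in $L^1$, and approximate $\theta$ both uniformly and in $W^{1,1}$. Restore the constraint by subtracting $\frac12\log(e^{\theta_N+\theta_S}+e^{\theta_E+\theta_W})$ from each $\theta_i$. Both sides of the bound pass to the limit. $\square$

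We will also use the following observation. Adding the same Lipschitz function $\chi$ to all four $\theta_i$ at time $1$ changes the logarithm of the weight of every tiling by $\frac{n^2}2\int_\Diamond\chi+O(n)$.

### 5.2. Comparison with a dimer measure

Using the solution of (1.2), set

$$
\theta_N=-\frac{u+F(w)}2,\qquad\theta_S=\frac{u-F(w)}2,\qquad\theta_E=\theta_W=\frac{w-F(w)}2 .
$$

Then $e^{\theta_N+\theta_S}=1-p$ and $e^{\theta_E+\theta_W}=p$. By (1.2), the four derivatives $\partial_i\theta_i$ are all equal to $\gamma=\frac12\partial_\tau\log p$. Let $\nu_n$ be the dimer measure with partition function $Z_n(\theta)$.

**Lemma 5.2.** *We have $n^{-2}\log\big(\mu_n(T)/\nu_n(T)\big)\to0$ in $\mu_n$-probability.*

*Proof.* Add $(u+F(w))/2$ to each $\theta_i$. By Lemma 2.1,

$$
\log\frac{\nu_n(T)}{\nu_n(T^\circ)}=\sum_y\Big[w(\tfrac yn,1)\,V(y)+u(\tfrac yn,1)\,\hat L(y)\Big]+O(n).
$$

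If $\beta=0$, Lemma 2.1 gives the same expression for $\mu_n$, and we are done. Let $\beta\ne0$. By Lemma 2.1 and Proposition 4.2, we have in $\mu_n$-probability

$$
\frac1{n^2}\log\frac{\mu_n(T)}{\mu_n(T^\circ)}\to\int(w\bar v+u^\circ\hat\ell)\,dy,\qquad
\frac1{n^2}\log\frac{\nu_n(T)}{\nu_n(T^\circ)}\to\int(w\bar v+u\hat\ell)\,dy,\tag{5.1}
$$

with both integrals taken at $\tau=1$. For the first limit we used that each lattice point is $c^-(d)$ for at most one domino of type $W$. This allows us to replace $\ell(c^-(d))$ by $n\bar\ell$ in the formula for dinv.

The product formula (1.1) gives

$$
-\frac1{n^2}\log\mu_n(T^\circ)\to\mathcal F_\mu=\int_0^1\!\!\int_0^\tau F(w_+(\tau)+\beta\sigma)\,d\sigma\,d\tau .
$$

By Lemma 5.1, $n^{-2}\log Z_n(\theta)\to\frac12\int_\Pi\gamma$. To find the weight of $T^\circ$, integrate $\partial_N\theta_N=\gamma$ over the half $y>0$ of $\Pi$ and $\partial_S\theta_S=\gamma$ over the half $y<0$. Since $\theta_N+\theta_S=-F(w)$, we get

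$$
-\frac1{n^2}\log\nu_n(T^\circ)\to\mathcal F_\nu=\int_0^1\tau F(w(0,\tau))\,d\tau .
$$

Finally, (1.2) says that $\hat\ell_\tau=-\bar v_y$ and $\beta\bar v_\tau=-F(w)_y$. The function $\hat\ell$ has compact support in $y$ and jumps by $\tau$ at $y=0$. Hence

$$
\frac d{d\tau}\,\beta\!\int\bar v\hat\ell\,dy=-\int\hat\ell\,F(w)_y\,dy=\tau F(w(0,\tau))-\int_0^\tau F(w_+(\tau)+\beta\sigma)\,d\sigma .
$$

So at $\tau=1$ we have $\int(u-u^\circ)\hat\ell\,dy=\mathcal F_\nu-\mathcal F_\mu$. Together with (5.1), this proves the lemma. $\square$

### 5.3. Concentration

Fix a type $j$ and a smooth, compactly supported function $\varphi$. Put

$$
\Sigma(T)=\sum_{d\text{ of type }j}\varphi(c^-(d)/n),\qquad \varphi^\flat(P,\tau)=\varphi(P+(1-\tau)\mathbf e_j).
$$

Let $\mathcal L=\partial_\tau^2-(1-p)\partial_x^2-p\,\partial_y^2$, and let $f$ solve

$$
\mathcal Lf=p_j\varphi^\flat,\qquad f=f_\tau=0\ \text{ at }\tau=1.\tag{5.2}
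$$

Since $p$ is Lipschitz, the usual energy estimates give $f\in C([0,1];H^2)\cap C^1([0,1];H^1)$. In particular, $f$ is continuous.

**Lemma 5.3.** *For every $\lambda>0$ there is $c>0$ such that $\nu_n\big(|n^{-2}\Sigma-f(0,0,0)|>\lambda\big)\le e^{-cn^2}$ for all large $n$.*

*Proof.* Let $\mathsf J_\delta$ be a mollifier in $(x,y)$. Put $f^\delta=\mathsf J_\delta f$ and $R=p_j\varphi^\flat-\mathcal Lf^\delta$. Then

$$
R=(1-\mathsf J_\delta)(p_j\varphi^\flat)+[\mathsf J_\delta,p]\,(f_{xx}-f_{yy}).
$$

By Friedrichs' lemma, the commutator of a mollifier with a Lipschitz function tends strongly to zero, both from $L^2$ to $H^1$ and from $H^{-1}$ to $L^2$. The first statement handles the space derivatives of $R$, and the second handles its time derivative. So $R\to0$ in $H^1(\Pi)$ as $\delta\to0$. Also $R(\cdot,1)\to0$ uniformly.

Let $\psi=\int_1^\tau f^\delta\,d\tau'$, and define the Lipschitz functions

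$$
\vartheta_i=\mathbf 1_{i=j}\,\varphi^\flat-\frac12\prod_{i'\ne i}\partial_{i'}\,\psi .
$$

They have three properties.

1. All four derivatives $\partial_i\vartheta_i$ equal $\gamma'=-\frac12\partial_N\partial_S\partial_E\partial_W\psi$.
2. We have $(1-p)(\vartheta_N+\vartheta_S)+p(\vartheta_E+\vartheta_W)=R$.
3. At $\tau=1$ we have $\vartheta_i=\mathbf 1_{i=j}\varphi-\frac12\psi_{\tau\tau\tau}$.

The indicator function of $\{|x|+|y|\le\tau\}$ has Laplace transform $4s/((s^2-a^2)(s^2-b^2))$, where $s,a,b$ are dual to $\tau,x,y$. So $\partial_N\partial_S\partial_E\partial_W$ sends it to $4\partial_\tau\delta_0$. Integration by parts gives

$$
\frac12\int_\Pi\gamma'=f^\delta(0,0,0)-\frac14\int_\Diamond\psi_{\tau\tau\tau}(\cdot,1).\tag{5.3}
$$

For small $\epsilon$ of either sign, put

$$
\Lambda=\log\big((1-p)e^{\epsilon(\vartheta_N+\vartheta_S)}+pe^{\epsilon(\vartheta_E+\vartheta_W)}\big).
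$$

By the second property, $\Lambda=\epsilon R+O_\delta(\epsilon^2)$ in the Lipschitz norm. Apply Lemma 5.1 to $\theta$ and $\gamma$, and then to the family $\theta_i+\epsilon\vartheta_i-\Lambda/2$ and the function $\gamma+\epsilon\gamma'$. The residual in the second application is $-\partial_i\Lambda/2$.

By the third property and the observation after Lemma 5.1, the last term of (5.3) cancels. We are left with

$$
\limsup_{n\to\infty}\Big|\frac1{n^2}\log\mathbb E_{\nu_n}e^{\epsilon\Sigma}-\epsilon f(0,0,0)\Big|\le|\epsilon|\,r_\delta+C_\delta\epsilon^2,
$$

where $r_\delta\to0$ as $\delta\to0$. Choose $\delta$ and then $\epsilon$ small, and apply Markov's inequality. $\square$

*Proof of Theorem 1.1(a).* By Lemma 5.2, an event of $\nu_n$-probability at most $e^{-cn^2}$ has $\mu_n$-probability tending to $0$. So Lemma 5.3 gives $n^{-2}\Sigma\to f(0,0,0)$ in $\mu_n$-probability.

The boundaries $y=y_\pm(\tau)$ of $\mathbb R\times\mathcal K$ are characteristic for $\mathcal L$. By the energy inequality, $f(0,0,0)$ depends only on the values of $p$ on $\mathcal K$. We may therefore replace $p$ by a smooth function, bounded away from $0$ and $1$, that agrees with the analytic continuation of $p|_{\mathcal K}$ near $\mathcal K$. We do so from now on, and this also makes (1.4) an equation with smooth coefficients.

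Pairing (1.4) with (5.2) gives
$$f(0,0,0)=\int_0^1\!\!\iint G\,p_j\,\varphi^\flat=\tfrac12\int\varphi\,\rho_j.$$
This proves the claim for smooth $\varphi$, and the continuous case follows by approximation. As limits of domino densities, the $\rho_i$ are nonnegative functions with sum $1$ on $\Diamond$. $\square$

## 6. The Arctic Curve

### 6.1. The wave front

A null covector of $\mathcal L$ is proportional to $(k_x,k_y,-\Omega)$, where $\Omega=((1-p)k_x^2+pk_y^2)^{1/2}$. A *ray* is the projection of a null bicharacteristic that starts over the origin. Along it $k_x$ is constant, and

$$
\dot x=\frac{(1-p)k_x}\Omega,\qquad\dot y=\frac{pk_y}\Omega,\qquad \dot k_y=-\Omega_y,\qquad\dot\Omega=\Omega_\tau .
$$

Since $|\dot y|\le\sqrt p$, every ray stays over $\mathcal K$. Put $\zeta=k_y/\Omega$. Using $dp=p(1-p)\,dw$ and then (1.2), we find

$$
\dot\zeta=\frac{1-\zeta^2}2\,p\,(w_y+\zeta w_\tau)=-\frac{1-\zeta^2}2\,(u_\tau+\dot y\,u_y)=-\frac{1-\zeta^2}2\,\dot u .
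$$

This integrates to the formula for $\zeta$ in (1.5). So the rays are the curves (1.5) and their mirror images.

In (1.5), the derivative of $\zeta$ with respect to $\zeta_0$ is positive. By the variational equation, $\partial y/\partial\zeta_0>0$ for $\tau>0$. The two extreme rays have $x=0$ and $y=y_\pm(\tau)$, and the others have $\dot x\ne0$.

Thus the rays sweep out a surface $|x|=X(y,\tau)$, where $X$ is smooth and positive inside $\mathcal K$ and vanishes on its two sides. In particular, $\Gamma$ is a simple closed curve with top and bottom points $(0,y_\pm(1))$. The covectors along the rays are conormal to this surface, so

$$
X_\tau=\sqrt{\frac{1-p}{1-p\zeta^2}},\qquad X_y=-\zeta X_\tau .\tag{6.1}
$$

The rays with $\zeta_0=\pm1$ have $\zeta\equiv\pm1$, $|\dot x|=1-p$ and $|\dot y|=p$. They lie on the four faces $|x|+|y|=\tau$ of $\Pi$. All rays satisfy $|\dot x|+|\dot y|\le1$. So $\Gamma$ lies in $\Diamond$ and touches its four sides.

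By finite speed of propagation, $G$ is supported in the causal future of the origin, whose boundary consists of rays. Hence $G$ is supported in
$$\mathcal J=\{(x,y,\tau):(y,\tau)\in\mathcal K,\ |x|\le X(y,\tau)\}.$$
We extend $\rho_i$ to all times as the solution of $\partial_i\rho_i=2p_iG$ that vanishes for $\tau<0$.

### 6.2. Proof of Theorem 1.1(b)

**Outside $\Gamma$.** Let $P$ be a point of $\Diamond$ outside $\Gamma$. By symmetry we may assume that $x\ge0$. The density $\rho_i$ vanishes near $P$ if the backward line $(P-s\mathbf e_i,1-s)$, $s\ge0$, misses $\mathcal J$. By (6.1), the derivative of $x-X$ along this line is

$$
X_\tau-1\ \ (i=E),\qquad X_\tau+1\ \ (i=W),\qquad(1-\zeta)X_\tau\ \ (i=N),\qquad(1+\zeta)X_\tau\ \ (i=S).
$$

Note that $X_\tau\ge1$ exactly when $|\zeta|\ge1$.

Suppose that $P$ is at least as high as the endpoint of the ray $\zeta_0=1$. The backward lines of types $E,W,S$ stay at least as high as that ray. So $\zeta\ge1$ along them, and $x-X$ does not decrease while they lie over $\mathcal K$. Once they are above $\mathcal K$, they do not return. These three lines therefore miss $\mathcal J$, and $\rho_N=1$ near $P$. In the same way, $\rho_S=1$ if $P$ is no higher than the endpoint of the ray $\zeta_0=-1$.

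Suppose that $P$ lies between these two heights. The rays have vertical speed less than $1$. So the line of type $N$ stays in $\zeta\le1$, and the line of type $S$ stays in $\zeta\ge-1$. The lines of types $N,S,W$ then miss $\mathcal J$, and $\rho_E=1$ near $P$.

**Inside $\Gamma$.** We use the propagation of analytic singularities [H]. Let $\mathcal P$ be a differential operator with analytic coefficients, real principal symbol and simple characteristics. Then, outside the analytic wave front set $\mathrm{WF}_A(\mathcal Pg)$, the set $\mathrm{WF}_A(g)$ is characteristic and is invariant under the bicharacteristic flow.

Since $G=0$ for $\tau<0$, it follows that away from the origin $\mathrm{WF}_A(G)$ consists only of covectors carried by rays. In particular, $G$ is analytic in the interior of $\mathcal J$.

Suppose that $\mathrm{WF}_A(\rho_N)$ contains a covector at an interior point of $\mathcal J$. This covector annihilates $(\mathbf e_N,1)$. It propagates backward along the line of type $N$ until it meets $\mathrm{WF}_A(G)$. It must meet that set, because $\rho_N=0$ for $\tau<0$.

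On this line the two quantities $\tau-y\pm x$ are positive constants, so the line avoids the origin. A null covector that annihilates $(\mathbf e_N,1)$ has $\zeta=1$. But the rays with $\zeta=1$ lie on $\tau=y+|x|$, which the line never meets. This contradiction shows that $\rho_N$ is analytic in the interior of $\mathcal J$. The other three types are treated in the same way.

It remains to show that no $\rho_i(\cdot,1)$ vanishes identically inside $\Gamma$. Multiplying $\alpha$ and $\beta$ by a constant near $1$, with $w_*$ fixed, only rescales $(x,y,\tau)$. So part (a) shows that $\rho_i\ge0$ at all times near $1$.

If $\rho_i(\cdot,1)$ vanished inside $\Gamma$, its first derivatives in all three variables would vanish there too. Then $G(\cdot,1)=\partial_i\rho_i/(2p_i)$ would be supported on $\Gamma$.

Now $G(\cdot,1)\in H^{-1/4}(\mathbb R^2)$, because $\delta_0\in H^{-5/4}(\mathbb R^2)$. The curve $\Gamma$ has finite length, so a cutoff function at distance $\delta$ from $\Gamma$ has $H^{1/4}$ norm $O(\delta^{1/4})$. Hence $G(\cdot,1)$ would have total mass $0$. But (1.4) gives $\iint G(\cdot,\tau)=\tau$, a contradiction.

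So each $\rho_i$ is a nonnegative, nonzero analytic function inside $\Gamma$. It is therefore positive almost everywhere. $\square$

## 7. An Open Problem

Theorem 1.2 shows that the shape changes when $\kappa>1$, but does not identify the new shape. By (3.2), the solution of (1.2) develops an infinite gradient when $\kappa(\tau)$ reaches $1$. The exact conservation of energy in (4.5) suggests that the shuffle responds with rapid oscillations, as in the small dispersion limits studied in [LL, DM], and not with a dissipative shock.

**Conjecture 7.1.** *The four domino densities converge for all $z>0$ and all $\alpha,\beta\in\mathbb R$. For $\kappa>1$, the row counts $V(y)/n$ converge weakly but not in $L^1$, and their weak limit is given by a variational problem of Lax–Levermore type.*
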